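\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\nc}{\newcommand}
\nc{\kk}{\mathsf{k}}
\nc{\ZZ}{\mathbb{Z}}\nc{\PP}{\mathbb{P}}\nc{\LL}{\mathbb{L}}\nc{\RR}{\mathbb{R}}
\nc{\CA}{\mathcal{A}}\nc{\CB}{\mathcal{B}}\nc{\CC}{\mathcal{C}}\nc{\D}{\mathcal{D}}
\nc{\CE}{\mathcal{E}}\nc{\CL}{\mathcal{L}}\nc{\CN}{\mathcal{N}}\nc{\CO}{\mathcal{O}}
\nc{\CP}{\mathcal{P}}\nc{\CS}{\mathcal{S}}\nc{\CT}{\mathcal{T}}\nc{\CZ}{\mathcal{Z}}
\nc{\BD}{\mathbf{D}}\nc{\SSS}{\mathsf{S}}\nc{\SO}{\mathsf{O}}
\nc{\pp}{\mathsf{p}}\nc{\sss}{\mathsf{s}}\nc{\id}{\mathsf{id}}\nc{\HH}{\mathsf{HH}}
\nc{\Gr}{\mathsf{Gr}}\nc{\OGr}{\mathsf{OGr}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\Fib}{\mathsf{Fib}}
\DeclareMathOperator{\Tot}{\mathsf{Tot}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\nc{\Hb}{\Hom^\bullet}

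\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Fractional Calabi--Yau categories and noncommutative divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov showed that a rectangular Lefschetz decomposition and a compatible spherical functor produce a fractional Calabi--Yau category. We prove the converse: every fractional Calabi--Yau semiorthogonal component of a smooth projective variety arises in this way, once the ambient variety is allowed to be noncommutative. We also extend the construction from spherical functors to a class of $\PP^n$-functors which includes all split ones, and hence to cyclic covers of any degree.
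\end{abstract}

\maketitle

\section{Introduction}

The derived category of a Fano variety often has a semiorthogonal component that behaves like a variety with trivial or torsion canonical class. The best known case is the K3 category of a cubic fourfold. The relevant property is stated in terms of the Serre functor $\SSS_\CA$ of the component~$\CA$.

\begin{definition}
A category $\CA$ is {\sf fractional Calabi--Yau} if $\SSS_\CA^q \cong [p]$ for some integers $p$ and $q \ge 1$.
\end{definition}

Most known components of this kind are explained by a theorem of Kuznetsov \cite[Theorem~3.5]{Kuz}. Its input is a variety $M$ with a rectangular Lefschetz decomposition of length $m$ and a spherical functor $\BD(M) \to \BD(X)$ whose twist moves the blocks by $d$ steps. The model is the restriction to a divisor of degree $d$. Its output is a component of $\BD(X)$ and a formula for a power of its Serre functor. Kuznetsov noted that $M$ may be noncommutative, that is, $\BD(M)$ may be replaced by an admissible subcategory, and he left open whether this generality has interesting examples. Kuznetsov and Perry \cite{KP} later allowed the Lefschetz collection on $M$ to be non-full, at the cost of an extra spherical twist in the formula. Approaches through Landau--Ginzburg models were given by Favero and Kelly \cite{FK} and by Barbacovi and Segal \cite{BS}.

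All these results start from a given ambient space. Our main result shows that an ambient space always exists, so that Kuznetsov's sufficient condition is also necessary.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety over a field, let $\CA \subset \BD(X)$ be any admissible subcategory, and let $p$ and $q \ge 2$ be integers. The following are equivalent.
\begin{enumerate}
\item[(a)] $\SSS_\CA^q \cong [p]$.
\item[(b)] There are an admissible subcategory $\CC$ in the derived category of a smooth projective variety, an autoequivalence $L$ of $\CC$, a rectangular Lefschetz decomposition
\[
\CC = \langle \CB, L\CB, \dots, L^q\CB \rangle,
\]
and a spherical functor $\Psi\colon \CC \to \BD(X)$ with $\Psi L \cong \omega_X^{-1} \otimes \Psi$ and $\Psi(\CB) = {}^\perp\CA$, whose twist on $\CC$ takes each $L^i\CB$ to $L^{i-q}\CB$ and whose twist on $\BD(X)$ is $\SSS_X^q[-p]$.
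\end{enumerate}
\end{theorem}

Condition (b) is the hypothesis of Kuznetsov's theorem with $d = q$ and $m = q+1$, and his formula then gives exactly (a). The new implication is (a)$\Rightarrow$(b). Since $(p,q)$ can be doubled, it applies to every fractional Calabi--Yau component. The bound $q \ge 2$ is optimal (Proposition~\ref{prop:sharp}). Theorem~\ref{thm:inverse} is a more general version, which retains a given Lefschetz collection on~$X$.

We also strengthen the direct implication. Kuznetsov's theorem applies to double covers, but not to cyclic covers of higher degree. Following a remark of Perry, he suggested that it might extend to $\PP^n$-functors \cite[\S3.1]{Kuz}. Theorem~\ref{thm:direct} is such an extension. It covers all split $\PP^n$-functors, and it holds in the non-full generality of \cite{KP}.

Several known ideas enter the proof of the converse. We replace graded modules over the cone of $X$ by towers of objects of $\BD(X)$. The two ends of a tower play the roles of the two quotient functors in Orlov's theorem on graded singularities \cite{Orl09}, and the degree shift becomes the rotation functor, as in \cite{BFK}. We lift the periodicity of $\CA$ to an analogue of Eisenbud's operator \cite{Eis}. This operator defines a square-zero extension, and a finite piece of the extension turns out to carry a helix in the style of \cite{BP}. Segal \cite{Seg} showed that every autoequivalence is a spherical twist. The point here is that the source is smooth, proper and rectangular.

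Section~\ref{sec:prelim} fixes the terminology. The direct construction is in Section~\ref{sec:direct} and the inverse one in Section~\ref{sec:inverse}. Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

We work over a field $\kk$. Categories are $\kk$-linear, stable and idempotent complete $\infty$-categories; equivalently, one may use DG categories. Functors, their morphisms, and diagrams are always enhanced. For bounded derived categories $\BD(X)$ of smooth projective varieties this means working with Fourier--Mukai kernels \cite{Toe}, as in \cite{Kuz}. The letters $\CC$ and $\D$ denote smooth and proper categories. Such categories have Serre functors, their semiorthogonal components are admissible, and a functor $\Psi$ between them has a left adjoint $\Psi^*$ and a right adjoint $\Psi^!$.

We write $\Hb$ for the complex of morphisms, or its cohomology, and $\Fib = \Cone[-1]$. For functors $\Theta,\Theta'$ the complex $\Hb(\Theta,\Theta')$ is the Hochschild cohomology of the bimodule $\Hb(\Theta x,\Theta' y)$. In particular it vanishes if this bimodule does, and an isomorphism of such bimodules induces an isomorphism of the complexes.

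A category is {\sf geometric} if it is admissible in some $\BD(X)$. We use the following results \cite[\S3 and Theorem~4.15]{Orl16}: a proper category with a semiorthogonal decomposition into smooth and proper components is smooth, and it is geometric if the components are.

\subsection{Lefschetz collections and rotation functors}

The following setting is that of \cite{KP}.

\begin{definition}
A {\sf Lefschetz triple of index $r \ge 1$} consists of a smooth and proper category $\D$, an autoequivalence $L$, and an admissible subcategory $\CB$ such that, with $\CB_i = L^i\CB$, the sequence $\CB_0,\dots,\CB_{r-1}$ is semiorthogonal and $\SSS_\D(\CB_0) = \CB_{-r}$. We put
\[
\CA_i = \langle \CB_i,\dots,\CB_{i+r-1}\rangle^\perp = {}^\perp\langle \CB_{i-r},\dots,\CB_{i-1}\rangle
\]
and call $\CA = \CA_0$ the {\sf residual category}. The triple is {\sf full} if $\CA = 0$.
\end{definition}

A full triple is the same as a rectangular Lefschetz decomposition, because the condition on $\SSS_\D$ is then automatic \cite[\S2.3]{Kuz}. At the other extreme, any admissible $\CA \subset \D$ is the residual category of the triple $(\D,\SSS_\D^{-1},{}^\perp\CA)$ of index $1$.

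For $0 \le e \le r$, Serre duality gives
\begin{equation}\label{eq:sod}
\D = \langle \CB_{i-e},\dots,\CB_{i-1},\CA_i,\CB_i,\dots,\CB_{i+r-e-1}\rangle .
\end{equation}
Thus $\langle \CB_i,\CA_{i+1}\rangle = \langle \CA_i,\CB_i\rangle$, and the left mutation $\LL_i$ through $\CB_i$ is an equivalence $\CA_{i+1} \to \CA_i$. The {\sf rotation functor} $\SO = \LL_0 L|_\CA$ is therefore an autoequivalence of $\CA$. The functor $\sigma = \SSS_\D L^r$ commutes with $L$ and preserves each $\CB_i$, so it acts on $\CA$ and commutes with $\SO$. From $L\LL_i \cong \LL_{i+1}L$ and the standard formula $\SSS_\CA^{-1} \cong \LL_0\cdots\LL_{r-1}\SSS_\D^{-1}$ we obtain
\begin{equation}\label{eq:rot}
\SO^j \cong L^j\,\LL_{-j}\cdots\LL_{-1}|_\CA,
\qquad
\SSS_\CA \cong \SO^{-r}\sigma .
\end{equation}

\subsection{Towers}

A {\sf tower} is a diagram $N = (\dots \to N^{i+1} \to N^i \to \cdots)$ indexed by an interval of $\ZZ$. We put $\gr^i N = \Fib(N^{i+1} \to N^i)$.

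\begin{lemma}\label{lem:tower}
If $\Hb(\gr^i N, N'^i) = 0$ for $i < j$ and $\Hb(N^{i+1},\gr^i N') = 0$ for $i \ge j$, then evaluation at $j$ gives $\Hb(N,N') \cong \Hb(N^j,N'^j)$.
\end{lemma}
\begin{proof}
Enlarge the interval $\{j\}$ one index at a time. Adding the index $i$ at the lower end gives a restriction map on $\Hb$ with fiber $\Hb(\gr^i N[1],N'^i)$. Adding $i+1$ at the upper end gives one with fiber $\Hb(N^{i+1},\gr^i N')$. Both fibers vanish. For an infinite interval, pass to the limit.
\end{proof}

\subsection{Spherical functors and $\PP^n$-functors}

For $\Psi\colon \CC \to \D$ we write $\Phi = \Psi^!$ and $Q = \Phi\Psi$. The functor $\Psi$ is {\sf spherical} if
\[
H = \Cone(\id \to Q) \qquad\text{and}\qquad T = \Cone(\Psi\Phi \to \id)
\]
are autoequivalences. Then $\Phi \cong H\Psi^*$ by \cite[Theorem~5.1]{AL17}. The twists called $T_M$ and $T_X$ in \cite{Kuz} are $H[-1]$ and $T$.

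\begin{definition}\label{def:pn}
A {\sf filtered $\PP^n$-functor}, $n \ge 1$, is a functor $\Psi$ together with a factorization $\id = Q_0 \to Q_1 \to \dots \to Q_n = Q$ of the unit satisfying the conditions below. Here $Q_{-1} = 0$ and quotients denote cones.
\begin{enumerate}
\item[(P1)] $H = Q_1/Q_0$ is an autoequivalence.
\item[(P2)] The multiplication $Q_{n-1}Q_1 \to QQ \to Q$ extends to a morphism of chains $\mu_s\colon Q_{s-1}Q_1 \to Q_s$, $0 \le s \le n$. For $s \ge 1$ the induced map $(Q_{s-1}/Q_{s-2})Q_1 \to Q_s/Q_{s-1}$ is the projection to $(Q_{s-1}/Q_{s-2})H$ followed by an isomorphism.
\item[(P3)] $\Phi \cong H^n\Psi^*$.
\end{enumerate}
\end{definition}

In particular $Q_s/Q_{s-1} \cong H^s$. Spherical functors satisfy the definition with $n = 1$. Condition (P2) is an enhanced, right-handed form of the strong monad condition of Anno and Logvinenko \cite{AL19}. We do not treat their more general $\PP^n$-functors, which satisfy only a weaker monad condition.

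Let $F \in \D$ and let $U \to \Phi F$ be a morphism. Using the counit, put
\begin{equation}\label{eq:W}
W = \Fib(Q_1U \to Q_1\Phi F \to \Phi F).
\end{equation}
There is a natural map $W \to \Phi\Fib(\Psi U \to F)$. So a morphism $V \to W$ gives $\Psi V \to \Fib(\Psi U \to F)$, and we denote its cone shifted by $[1]$ by $\Tot(\Psi V \to \Psi U \to F)$. For $U = \Phi F$ we write $W = \Omega F$. The unit splits $Q_1\Phi \to \Phi$, so the projection $\Omega \to H\Phi$ is an isomorphism. The {\sf $\PP$-twist} of $\Psi$ is
\[
P = \Tot(\Psi\Omega \to \Psi\Phi \to \id).
\]

\begin{lemma}\label{lem:monad}
For $0 \le s \le n$ the composition $Q_{s-1}\Omega \to Q_{s-1}Q_1\Phi \xrightarrow{\mu_s} Q_s\Phi \to (Q_s/Q_0)\Phi$ is an isomorphism. Moreover, $\Phi P \cong H^{n+1}\Phi[2]$.
\end{lemma}
\begin{proof}
These compositions form a morphism of chains, which is an isomorphism on successive quotients by (P2). Further, $\Phi P[-2]$ is the fiber of $Q\Omega \to \Fib(Q\Phi \to \Phi) \cong (Q/Q_0)\Phi$. This map restricts to an isomorphism on $Q_{n-1}\Omega$, so its fiber is $H^n\Omega$.
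\end{proof}

\section{A construction of fractional Calabi--Yau categories}\label{sec:direct}

\subsection{The setup}

We begin with two sources of filtered $\PP^n$-functors.

\begin{example}
Let $\Psi$ be a split $\PP^n$-functor in the sense of Addington and Cautis \cite{Add,Cau}. Thus $Q \cong \id \oplus H \oplus \dots \oplus H^n$, with the first summand given by the unit, (P3) holds, and for $s<n$ left multiplication by $H$ takes $H^s$ to $\id \oplus \dots \oplus H^{s+1}$ with invertible last component. The powers $H^s \to Q^s \to Q$ of the inclusion of $H$ then give a new splitting of $Q$. In it, the multiplication $H^sH^t \to H^{s+t}$ is the identity for $s+t \le n$. The partial sums $Q_s$ therefore satisfy (P2), and $P$ is the usual $\PP$-twist.
\end{example}

\begin{example}\label{ex:cover}
Let $\CL$ be a line bundle on a smooth projective variety $M$. Let $X$ be a smooth divisor in the total space of $\CL^d$ with equation
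\[
g(y) = y^{n+1} + a_1y^n + \dots + a_{n+1} = 0, \qquad a_i \in H^0(M,\CL^{id}),
\]
for instance a cyclic cover of degree $n+1$. The projection $f\colon X \to M$ has $f_*\CO_X = \bigoplus_{s=0}^n \CL^{-sd}y^s$ and $\omega_{X/M} = f^*\CL^{nd}$. So $\Psi = f^*$ is a split $\PP^n$-functor with $H = \CL^{-d}$. The kernel of $P$ is the complex
\[
\CL^{-d} \otimes \CO_{X\times_M X} \xrightarrow{\ y - y'\ } \CO_{X\times_M X} \longrightarrow \CO_\Delta .
\]
Its only cohomology is on the left. It is generated by $(g(y)-g(y'))/(y-y')$ and is isomorphic to $\CL^{-(n+1)d} \otimes \CO_\Delta$. Hence $P \cong f^*\CL^{-(n+1)d}[2]$.
\end{example}

\begin{theorem}\label{thm:direct}
Let $(\CC,L_\CC,\CB)$ be a Lefschetz triple of index $m$ with residual category $\CA_\CC$. Let $\Psi\colon \CC \to \D$ be a filtered $\PP^n$-functor and $L$ an autoequivalence of $\D$. Assume that for some $d \ge 1$ with $r = m - nd \ge 1$ we have
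\begin{equation}\label{eq:compat}
\Psi L_\CC \cong L\Psi \qquad\text{and}\qquad H(\CB_i) = \CB_{i-d} \quad\text{for all $i \in \ZZ$}.
\end{equation}
Put $\ell = (n+1)d$, $c = \gcd(\ell,r)$, $\rho = L^\ell P$ and $\sigma = \SSS_\D L^r$.
\begin{enumerate}
\item[(i)] $\Psi$ is fully faithful on $\CB$, and $(\D,L,\Psi\CB)$ is a Lefschetz triple of index $r$. Let $\CA_\D$ be its residual category and $\SO$ its rotation functor.
\item[(ii)] $\Psi$ restricts to a filtered $\PP^n$-functor $\Psi_\CA\colon \CA_\CC \to \CA_\D$. Let $P_\CA$ be its $\PP$-twist.
\item[(iii)] $\rho$ maps $\CA_\D$ to itself, and $\SO^\ell P_\CA \cong \rho|_{\CA_\D}$.
\item[(iv)] If $\CA_\CC = 0$ or $P$ is an autoequivalence, then $\rho|_{\CA_\D}$ is an autoequivalence and
\[
\SSS_{\CA_\D}^{\ell/c} \cong (P_\CA\,\rho^{-1})^{r/c}\,\sigma^{\ell/c}.
\]
\end{enumerate}
In particular, if $\CA_\CC = 0$ and some positive powers of $\rho$ and $\sigma$ are shifts, then $\CA_\D$ is fractional Calabi--Yau.
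\end{theorem}

If $\Psi$ is spherical, (iii) also holds with $\ell = d$ and with spherical twists in place of $\PP$-twists. This is the relation behind \cite[Theorem~3.5]{Kuz} and \cite[Theorem~1.1]{KP}, and our proof includes it. For the rest of this section $\CB_i$ and $\CA_i$ denote subcategories of $\CC$, and $\alpha\colon \CA_\CC \to \CC$ is the inclusion. By \eqref{eq:sod}, $\alpha^!$ kills $\CB_{-m},\dots,\CB_{-1}$. By \eqref{eq:compat}, $H(\CA_i) = \CA_{i-d}$.

\subsection{The induced semiorthogonal decomposition}

\begin{lemma}\label{lem:induced}
Parts {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:direct} hold.
\end{lemma}
\begin{proof}
The complex $\Hb(\Psi x,\Psi y) = \Hb(x,Qy)$ has a filtration with quotients $\Hb(x,H^ty)$, $0 \le t \le n$. Let $x \in \CB_j$ with $0 \le j < r$. If $y \in \CB_0$, these quotients vanish unless $j = t = 0$, since $0 < j+td < m$ in all other cases. If $y \in \CA_0$, they all vanish. This proves full faithfulness, semiorthogonality, and $\Psi(\CA_\CC) \subset \CA_\D$. By (P3) the right adjoint of $\Phi$ is $\Psi H^{-n}$. Hence $\SSS_\D\Psi \cong \Psi H^{-n}\SSS_\CC$, so $\SSS_\D(\Psi\CB_0) = \Psi\CB_{-r}$. This proves (i).

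The adjoints of $\Psi_\CA$ are the restrictions of $\alpha^*\Psi^*$ and $\alpha^!\Phi$. We filter its monad by the functors $\alpha^!Q_s\alpha$, and use the counit $\alpha\alpha^! \to \id$ followed by $\mu_s$ as multiplication maps. On $\CA_{-d}$ the functor $\alpha^!$ is inverse to $\LL_{-d}\cdots\LL_{-1}$. So $H_\CA = \alpha^!H\alpha$ is an autoequivalence, and the cone of $\alpha H_\CA \to H\alpha$ takes values in $\langle \CB_{-d},\dots,\CB_{-1}\rangle$. This cone is killed by $\alpha^!H^{s-1}$ for $1 \le s \le n$. Therefore $\alpha^!H^{s-1}\alpha H_\CA \to \alpha^!H^s\alpha$ is an isomorphism, which gives (P2).

For $F \in \CA_\D$, adjunction and \eqref{eq:sod} give
\begin{equation}\label{eq:window}
\Phi F \in \langle \CB_{-nd},\dots,\CB_{-1},\CA_0\rangle = \langle \CA_{-nd},\CB_{-nd},\dots,\CB_{-1}\rangle .
\end{equation}
So $\Psi^*F \cong H^{-n}\Phi F$ lies in $\langle \CA_0,\CB_0,\dots,\CB_{nd-1}\rangle$, and $\alpha^!H^n$ kills the fiber of $\Psi^*F \to \alpha\alpha^*\Psi^*F$. Thus $\alpha^!\Phi \cong H_\CA^n\alpha^*\Psi^*$ on $\CA_\D$, which is (P3).
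\end{proof}

\subsection{The fundamental relation}

\begin{proposition}\label{prop:relation}
For $F \in \CA_\D$ there is a functorial tower
\[
P_\CA F = Y^0 \to Y^{-1} \to \dots \to Y^{-\ell} = PF
\]
with $\gr^i Y \in \Psi\CB_i$ and $Y^i \in (\Psi\CB_i)^\perp$ for $-\ell \le i < 0$.
\end{proposition}
\begin{proof}
Put $E = \Phi F$. All towers are indexed by $[-\ell,0]$. The constructions use only projection functors and the vanishing of bimodules, so they are functorial in $F$.

\emph{Step 1.} The first decomposition in \eqref{eq:window} gives a tower $U$ with $U^0 = \alpha\alpha^!E$, $\gr^iU \in \CB_i$, and $U^i = E$ for $i \le -nd$. Put $Z^i = \Cone(U^i \to E)$. For $x \in \CB_i$ and $0 \le t \le n$ we claim that
\begin{equation}\label{eq:van}
\begin{aligned}
\Hb(x,H^tU^i) &= 0 &&\text{if } i+td \ge 0,\\
\Hb(x,H^tZ^i) &= 0 &&\text{if } i+td < 0.
\end{aligned}
\end{equation}
Indeed, $H^{-t}x \in \CB_{i+td}$. The object $U^i$ is built from $\CA_0$ and the $\CB_j$ with $i \le j < 0$. In the first case $0 \le i+td < m$ and $0 < i+td-j \le nd < m$. The object $Z^i$ is built from the $\CB_j$ with $-nd \le j < i$. In the second case $0 < i+td-j < nd$.

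\emph{Step 2.} Put $V^i = HU^{i+d}$ for $i \le -d$. Then $V^{-d} \in \CA_{-d}$, so inverse mutations extend $V$ to $[-\ell,0]$ with $V^i \in \CA_i$ for $i \ge -d$ and $\gr^iV \in \CB_i$ for all $i$. The maps $V^i \to V^{\min(i,-d)} \to HU^i$ form a morphism of towers $V \to HU$.

Apply \eqref{eq:W} to each $U^i \to E$. The resulting tower $W$ fits into a triangle $Z[-1] \to W \to HU$. By Lemma~\ref{lem:tower} and \eqref{eq:van}, $\Hb(V,Z) = \Hb(V^0,Z^0)$, and this is zero because $\alpha^!Z^0 = 0$. So $V \to HU$ lifts uniquely to $V \to W$. Define
\[
Y^i = \Tot(\Psi V^i \to \Psi U^i \to F).
\]
Clearly $\gr^iY \in \Psi\CB_i$. For $i = -\ell$ we have $U^i = E$ and $V^i \cong W^i = \Omega F$, so $Y^{-\ell} = PF$. The cones of $V^0 \to HU^0$ and $W^0 \to HU^0$ are killed by $\alpha^!$, so $V^0 = \alpha\alpha^!W^0$. But $\alpha^!W^0$ is the object $\Omega F$ formed for the functor $\Psi_\CA$. Hence $Y^0 = P_\CA F$.

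\emph{Step 3.} Let $x \in \CB_i$ with $-(s+1)d \le i < -sd$ and $0 \le s \le n$. It remains to show that the complex of graded vector spaces
\begin{equation}\label{eq:exact}
0 \to \Hb(x,QV^i) \to \Hb(x,QU^i) \to \Hb(x,E) \to 0
\end{equation}
is exact, since this gives $\Hb(\Psi x,Y^i) = 0$. By \eqref{eq:van}, $\Hb(x,-)$ takes the maps $QU^i \leftarrow Q_sU^i \to Q_sE$ to isomorphisms. The same holds for $QV^i \leftarrow Q_{s-1}V^i \to Q_{s-1}\Omega F$. For $s \ge 1$ this is \eqref{eq:van} for $H^{-1}x \in \CB_{i+d}$. For $s = 0$ all three terms give zero, because $V^i \in \CA_i$.

The first map of \eqref{eq:exact} comes from $QV^i \to QQ_1U^i \to QU^i$, and on $Q_{s-1}V^i$ it factors through $\mu_s$. By naturality of $\mu_s$, the complex \eqref{eq:exact} is thus obtained by applying $\Hb(x,-)$ to
\[
Q_{s-1}\Omega F \to Q_sE \to E.
\]
The second map is split by the unit, and the first becomes an isomorphism modulo the unit by Lemma~\ref{lem:monad}. So \eqref{eq:exact} is exact.
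\end{proof}

\subsection{Proof of the Theorem}

By Proposition~\ref{prop:relation}, $Y^i$ is the left mutation of $Y^{i+1}$ through $\Psi\CB_i$. Applying $L^\ell$ and \eqref{eq:rot} gives (iii). For the spherical version, take $n = 1$, $\ell = d$ and $V = 0$ in the same proof; only $s = 0$ occurs.

If $\CA_\CC = 0$, then $P_\CA = \id$, and $\rho|_{\CA_\D} \cong \SO^\ell$ is invertible and commutes with $\sigma$. If $P$ is an autoequivalence, then $\Phi P \cong H^{n+1}\Phi[2]$ shows that $\rho F \in \CA_\D$ if and only if $F \in \CA_\D$, so again $\rho|_{\CA_\D}$ is invertible. In both cases $\SO^{-\ell} \cong P_\CA\rho^{-1}$. Raising $\SSS_{\CA_\D} \cong \SO^{-r}\sigma$ to the power $\ell/c$ gives (iv) and the last assertion. \qed

\section{The inverse construction}\label{sec:inverse}

\subsection{The setup}

Now only a Lefschetz triple $(\D,L,\CB)$ of index $r$ is given, and $\CB_i$, $\CA_i$, $\CA$, $\SO$, $\sigma$ refer to it. Let $d \ge 1$, and let $G$ be an autoequivalence of $\D$ with an isomorphism $LG \cong GL$ and with $G(\CB_i) = \CB_{i-d}$. Put $\rho = L^dG$ and $m = r+d$.

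\begin{definition}
A {\sf presentation} of degree $d$ with twist $G$ is a full Lefschetz triple $(\CC,L_\CC,\CB_\CC)$ of index $m$, together with a spherical functor $\Psi\colon \CC \to \D$ which satisfies \eqref{eq:compat} for this triple and has $\Psi(\CB_\CC) = \CB$ and $T \cong G$.
\end{definition}

\begin{theorem}\label{thm:inverse}
{\rm(i)} Let $d > r$. Assume either that $\HH^0(\CA) = \kk$, or that $r = 1$, $L = \SSS_\D^{-1}$ and $G = \SSS_\D^d[-p]$. Then a presentation of degree $d$ with twist $G$ exists if and only if $\SO^d \cong \rho|_\CA$.

{\rm(ii)} Assume that a positive power of $\sigma$ is a shift. Then $\CA$ is fractional Calabi--Yau if and only if the triple has a presentation for which $\rho$ is a shift.

In both cases $\CC$ is geometric if $\D$ is.
\end{theorem}

A presentation gives $\SO^d \cong \rho|_\CA$ by the spherical version of Theorem~\ref{thm:direct}(iii). In view of \eqref{eq:rot}, what remains is to construct presentations.

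\subsection{The category of towers}

For $a \le b$ let $\CT_{a,b}$ be the category of towers $N$ in $\D$, indexed by $\ZZ$, such that
\[
\gr^iN \in \CB_i \ \text{ for all } i, \qquad N^i \in \CB_i^\perp \ \text{ for } i < a, \qquad \gr^iN = 0 \ \text{ for } i \ge b .
\]
Let $\CT$ be the union of all $\CT_{a,b}$. If $N \in \CT_{a,b}$, then $N^i = \LL_iN^{i+1}$ for $i < a$, and so
\begin{equation}\label{eq:tail}
N^i \in \CA_i \qquad\text{for } i \le a-r .
\end{equation}
We let $L$ and $G$ act on towers by $(LN)^i = L(N^{i-1})$ and $(GN)^i = G(N^{i+d})$.

A tower in $\CT$ has two ends. Its value for $i \gg 0$ defines a functor $q_+\colon \CT \to \D$. For the other end, let $\bar\CT$ be the category of towers with $\gr^iN \in \CB_i$ and $N^i \in \CA_i$ for all $i$. Evaluation at any $j$ is an equivalence $\bar\CT \to \CA_j$: it is fully faithful by Lemma~\ref{lem:tower}, and essentially surjective because mutations are equivalences. The same is true for towers on a half-line. By \eqref{eq:tail}, each $N \in \CT$ therefore agrees for $i \ll 0$ with a unique object $q_-N$ of $\bar\CT$. Both $q_+$ and $q_-$ commute with $L$ and $G$.

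We identify $\bar\CT$ with $\CA$ by evaluation at $0$. Then $L$ acts on it as $\SO$, and $G$ acts as $\bar G = \SO^{-d}\rho$. The isomorphism $LG \cong GL$ induces $\SO\bar G \cong \bar G\SO$, so $\theta(v) = \SO v\SO^{-1}$ is an operator on $\Hom(\id_\CA,\bar G)$. When $G$ is a shift of $L^{-d}$ we use the tautological isomorphism $LG \cong GL$.

\begin{lemma}\label{lem:v}
In case {\rm(i)} of Theorem~\ref{thm:inverse}, if $\SO^d \cong \rho|_\CA$, then there is an isomorphism $v\colon \id_\CA \to \bar G$ with $\theta(v) \in \kk^\times v$. In case {\rm(ii)}, if $\CA$ is fractional Calabi--Yau, such a $v$ exists for some $d > r$ and some shift $G$ of $L^{-d}$.
\end{lemma}
\begin{proof}
In case (i) an isomorphism $v$ is given. If $\HH^0(\CA) = \kk$, it spans $\Hom(\id,\bar G)$, and we are done.

Otherwise $\SSS = \SO^{-1}$ is a Serre functor of $\CA$ and $\bar G = \SSS^d[-p]$. For any endofunctor $\Theta$, Serre duality gives $\Hom(\Theta,\SSS) \cong \HH_0(\CA,\Theta)^\vee$. Let $\tr$ be the functional corresponding to $\id_\SSS$. By Yoneda's lemma, each autoequivalence $\xi$ has a unique isomorphism $c_\xi\colon \xi\SSS \cong \SSS\xi$ such that the action of $(\xi,c_\xi)$ on $\HH_0(\CA,\SSS)$ preserves $\tr$. By uniqueness, $c_\xi$ is compatible with compositions and with isomorphisms of autoequivalences. With the tautological commutations, $[1]$ acts on $\HH_0(\CA,\SSS)$ by $-1$ and $\SSS$ acts by $1$. (Any endofunctor acts trivially on Hochschild homology with coefficients in itself, the homotopy being Connes' operator.) So $c_{\bar G}$ is the tautological commutation up to sign. Compatibility with $v$ now gives $\theta(v) = \pm v$.

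In case (ii), \eqref{eq:rot} gives $\SO^e \cong [p]$ with $e > r$ and $p$ even. Put $\xi = \SO^{-e}[p]$ and choose an isomorphism $v_1\colon \id \to \xi$. The ring $R = \bigoplus_{j \ge 0}\Hom(\id,\xi^j)$ is generated by $v_1$ over its central subring $\HH^0(\CA)$, so it is commutative. Conjugation by $\SO$ is an automorphism $\theta$ of $R$. For homogeneous $z \in R$ the equality $v_1z = zv_1$ reads $\xi z \circ v_1 = z\xi \circ v_1$. So conjugation by $\xi$ is trivial, that is, $\theta^e = 1$. Take $d = e^2$, $G = L^{-d}[ep]$ and $v = \prod_{i=0}^{e-1}\theta^i(v_1)$.
\end{proof}

From now on we fix $d > r$, $G$ and $v$ as in the Lemma.

By Lemma~\ref{lem:tower}, evaluation at $j$ is an equivalence $\CT_{j,j} \to \D$. Let $w_j$ be its inverse. Thus $(w_jF)^i$ is $F$ for $i \ge j$ and $\LL_i\cdots\LL_{j-1}F$ for $i < j$. For $x \in \CB_j$ put
\[
\pp_jx = w_{j+1}x, \qquad \sss_jx = \Cone(w_jx \to w_{j+1}x),
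\]
where the map is the identity at indices $i > j$. The tower $\pp_jx$ is $x$ for $i > j$ and $0$ for $i \le j$. The tower $\sss_jx \in \CT_{j,j+1}$ is $0$ for $i > j$ and $(w_jx)^i[1]$ for $i \le j$. These are the analogues of projective and simple graded modules. We denote the categories they form by $\CP_j$ and $\CS_j$. Note that $Gw_j \cong w_{j-d}G$, and likewise for $\pp_j$ and $\sss_j$.

\begin{lemma}\label{lem:homs}
Let $N \in \CT$, $F \in \D$ and $x \in \CB_j$.
\begin{enumerate}
\item[(i)] $\Hb(N,w_jF) = \Hb(N^j,F)$. Hence $\Hb(N,\pp_jx) = \Hb(N^{j+1},x)$ and $\Hb(N,\sss_jx) = \Hb(\gr^jN,x)$.
\item[(ii)] If $\gr^iN = 0$ for $i > j$, then $\Hb(\pp_jx,N) = \Hb(x,\gr^jN)$.
\item[(iii)] $\Hb(\CS_j,\CP_l) = 0$ for $l \ne j-r$, and $\Hb(\sss_jx,\pp_{j-r}x') = \Hb(x[1],x')$ for $x' \in \CB_{j-r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:tower}. For (ii), write $\pp_jx$ as the cone of the map from the tower equal to $x$ for $i \le j$ and to $0$ for $i > j$ into the constant tower $x$. By Lemma~\ref{lem:tower}, morphisms from these two towers to $N$ are $\Hb(x,N^j)$ and $\Hb(x,N^{j+1})$.

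For (iii) we must compute $\Hb((\sss_jx)^{l+1},x')$ for $x' \in \CB_l$. If $l \ge j$, the first argument is zero. If $l < j-r$, it lies in $\CA_{l+1} \subset {}^\perp\CB_l$ by \eqref{eq:tail}. If $j-r \le l < j$, the cone of $x[1] \to (\sss_jx)^{l+1}$ lies in $\langle \CB_{l+1},\dots,\CB_{j-1}\rangle \subset {}^\perp\CB_l$. We then get $\Hb(x[1],x')$, which vanishes unless $l = j-r$.
\end{proof}

\subsection{Lifting the periodicity}

\begin{proposition}\label{prop:lift}
The functor $q_-$ induces an isomorphism $\Hb(\id_\CT,G) \cong \Hb(q_-,q_-G)$.
\end{proposition}
\begin{proof}
It suffices to prove this for the restrictions of the functors to each $\CT_{a,b}$ and pass to the limit. We use induction on $b$.

Let $b = a$ and $N,N' \in \CT_{a,a}$. For $i \ge a-d$ we have $\gr^iGN' = 0$. For $i < a-d$ we have $N^{i+1} \in \CA_{i+1} \subset {}^\perp\CB_i$, by \eqref{eq:tail} and $d \ge r$. Lemma~\ref{lem:tower} with $j \ll 0$ gives $\Hb(N,GN') \cong \Hb(q_-N,q_-GN')$, which proves the claim in this case.

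For $N \in \CT_{a,b+1}$ and $x = \gr^bN$, Lemma~\ref{lem:homs} gives maps $\pp_bx \to N \to \sss_bx$ that are isomorphisms on $\gr^b$. Together with the vanishings in the same Lemma, this yields
\[
\CT_{a,b+1} = \langle \CS_b,\CT_{a,b}\rangle = \langle \CT_{a,b},\CP_b\rangle .
\]
So the inclusion $e$ of $\CT_{a,b}$ fits into triangles $ee^! \to \id \to \LL$ and $\RR \to \id \to ee^*$, where $\LL$ takes values in $\CS_b$ and $\RR$ in $\CP_b$.

Let $(\Theta,\Theta')$ be $(\id,G)$ or $(q_-,q_-G)$, restricted to $\CT_{a,b+1}$. Since $\Hb(\Theta ee^!,\Theta') = \Hb(\Theta e,\Theta'e)$, the restriction map $\Hb(\Theta,\Theta') \to \Hb(\Theta e,\Theta'e)$ has fiber $\Hb(\Theta\LL,\Theta')$. By adjunction $\Hb(\Theta\LL,\Theta'ee^*) = \Hb(\Theta\LL e,\Theta'e) = 0$, so this fiber equals $\Hb(\Theta\LL,\Theta'\RR)$. For the first pair it vanishes because $\Hb(\CS_b,\CP_{b-d}) = 0$, as $d \ne r$. For the second it vanishes because $q_-\CP_{b-d} = 0$. So both restriction maps are isomorphisms, and the induction step follows.
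\end{proof}

Let $u\colon \id_\CT \to G$ be the unique morphism with $q_-u = vq_-$. Define $K$ by the triangle
\[
G[-1] \xrightarrow{\ \iota\ } K \xrightarrow{\ \kappa\ } \id_\CT \xrightarrow{\ u\ } G .
\]
Since $v$ is invertible, $q_-K = 0$. By uniqueness and Lemma~\ref{lem:v}, $LuL^{-1} \in \kk^\times u$. We may therefore fix an isomorphism $LK \cong KL$ compatible with $\kappa$.

\subsection{The ambient category}

Consider the category of triples $(N_1,N_2,N_1 \to KN_2)$ with $N_1,N_2 \in \CT$. Let $\CZ$ be the full subcategory in which the composition $N_1 \to KN_2 \to N_2$ is invertible. We write its objects as pairs $(N,\delta)$, where $\delta\colon N \to KN$ and $\kappa_N\delta = \id$. The category $\CZ$ is stable, the forgetful functor $\pi\colon \CZ \to \CT$ is exact and conservative, and $L$ lifts to an autoequivalence of $\CZ$.

A section $\delta$ determines a retraction $t\colon KN \to GN[-1]$ of $\iota_N$, with $\delta\kappa_N + \iota_Nt = \id$. Morphisms from $(N,\delta)$ to $(N',\delta')$ are given by the fiber product of the two maps $\Hb(N,N') \to \Hb(N,KN')$ sending $f$ to $\delta'f$ and to $K(f)\delta$. Hence there is a triangle
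\begin{equation}\label{eq:homZ}
\Hb_\CZ((N,\delta),(N',\delta')) \xrightarrow{\ \pi\ } \Hb(N,N') \xrightarrow{\ \partial\ } \Hb(N,GN'[-1]),
\qquad \partial f = t'K(f)\delta .
\end{equation}

Let $\CP_{[a,b]} \subset \CT$ consist of the towers with $N^i = 0$ for $i \le a$ and $\gr^iN = 0$ for $i > b$. Thus $\CP_{[a,b]} = \langle \CP_a,\dots,\CP_b\rangle$. Put $\CE_{[a,b]} = \pi^{-1}(\CP_{[a,b]})$ and $\CE_j = \CE_{[j,j]}$.

\begin{lemma}\label{lem:E}
The functor $\pi\colon \CE_j \to \CP_j \simeq \CB_j$ is an equivalence, and $\CE_{[a,b]} = \langle \CE_a,\dots,\CE_b\rangle$. This category is smooth and proper, and it is geometric if $\D$ is.
\end{lemma}
\begin{proof}
If $N \in \CP_j$ and $N' \in \CP_{[a,j]}$, then $\Hb(N,GN') = 0$ by Lemma~\ref{lem:homs}(ii). In particular $u_N = 0$, so $N$ lifts to $\CZ$. By \eqref{eq:homZ}, $\pi$ is bijective on morphisms from $\CE_j$ to $\CE_{[a,j]}$. This gives the equivalence and the semiorthogonality. It also shows that for $(N',\delta') \in \CE_{[a,j]}$ the map $\pp_j\gr^jN' \to N'$ lifts to $\CZ$. The cone of the lift lies in $\CE_{[a,j-1]}$, so the decomposition follows by induction. Properness follows from \eqref{eq:homZ}, and the remaining claims from the results of \cite{Orl16} recalled above.
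\end{proof}

The ambient category will be $\CC = \CE_{[0,m-1]}$. The next lemma provides both its Lefschetz structure and the adjoint of the spherical functor.

\begin{lemma}\label{lem:cofree}
Let $Y \in \CT_{m,m+1}$. There is an object $\tilde KY = (KY,\delta_Y) \in \CE_{[0,m]}$ with $K(\kappa_Y)\delta_Y = \id$. For every $(N,\delta) \in \CE_{[0,m]}$, composition with $\kappa_Y$ gives
\[
\Hb_\CZ((N,\delta),\tilde KY) \cong \Hb(N,Y).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:tail}, $Y^i \in \CA_i$ for $i \le m-r = d$. So $(KY)^i \in \CA_i$ for $i \le 0$. These objects are related by the mutation equivalences, and they vanish for $i \ll 0$ because $q_-K = 0$. Hence they all vanish, and $KY \in \CP_{[0,m]}$.

Since $2d > m$, we have $\gr^iG^2Y = 0$ for $i \ge 0$. By Lemma~\ref{lem:homs}(ii),
\begin{equation}\label{eq:square}
\Hb(\CP_{[0,m]},G^2Y) = 0 .
\end{equation}
The map $KKY \to KY \times_Y KY$ with components $\kappa_{KY}$ and $K(\kappa_Y)$ has fiber $G^2Y[-2]$. By \eqref{eq:square}, the diagonal of $KY$ lifts along it. This lift is $\delta_Y$.

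Now take $(N,\delta) \in \CE_{[0,m]}$. Then $u_N = 0$, so by naturality composition with $u_Y$ is zero on $\Hb(N,Y)$. We get a short exact sequence
\[
0 \to \Hb(N,GY[-1]) \xrightarrow{\ \iota_Y\ } \Hb(N,KY) \xrightarrow{\ \kappa_Y\ } \Hb(N,Y) \to 0 .
\]
By \eqref{eq:homZ} it suffices to show that $f' \mapsto \partial(\iota_Yf')$ is a bijection onto $\Hb(N,GKY[-1])$. Put $f = \iota_Yf'$. The splitting of $KKY$ defined by $\delta_Y$ gives
\[
K(f)\delta = \delta_Yf + \iota_{KY}\,\partial f .
\]
Compose this with $K(\kappa_Y)$. Since $\kappa_Yf = 0$, we obtain $0 = \iota_Y\big(f' + G(\kappa_Y)[-1]\circ\partial f\big)$. Hence $G(\kappa_Y)[-1]\circ\partial f = -f'$. Finally, composition with $G(\kappa_Y)$ is a bijection $\Hb(N,GKY) \to \Hb(N,GY)$ by \eqref{eq:square}.
\end{proof}

\begin{lemma}\label{lem:helix}
Let $\CN$ be the full subcategory of the objects $\tilde K\sss_mx$ with $x \in \CB_m$. Then
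\[
\CE_{[0,m]} = \langle \CN,\CE_{[0,m-1]}\rangle = \langle \CE_{[1,m]},\CN\rangle .
\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:cofree} and~\ref{lem:homs}(i), $x \mapsto \tilde K\sss_mx$ is right adjoint to $\gr^m\pi\colon \CE_{[0,m]} \to \CB_m$. The counit $\gr^mK\sss_mx \to x$ is invertible, and the kernel of $\gr^m\pi$ is $\CE_{[0,m-1]}$. This gives the first decomposition.

Put $Y = \sss_mx$, so that $GY = \sss_rGx$. By Lemma~\ref{lem:homs}(iii),
\begin{equation}\label{eq:two}
\Hb(Y,\CP_l) = 0 \ \text{ for } l \ne d, \qquad \Hb(GY,\CP_l) = 0 \ \text{ for } l \ne 0 .
\end{equation}
Let $(N,\delta) \in \CE_j$ with $1 \le j \le m$, and let $t$ be its retraction. For semiorthogonality we must show that
\[
\partial\colon \Hb(KY,N) \to \Hb(KY,GN[-1])
\]
is bijective. If $j \ne d$, then neither $j$ nor $j-d$ lies in $\{0,d\}$, because $j-d \le r < d$. So both sides vanish by \eqref{eq:two}. If $j = d$, then \eqref{eq:two} shows that $\kappa_Y$ identifies the source with $\Hb(Y,N)$, and $\iota_Y$ identifies the target with $\Hb(GY,GN)$. For $f\colon Y \to N$ we compute
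\[
\partial(f\kappa_Y)\,\iota_Y = t\,K(f)K(\kappa_Y)\delta_Y\,\iota_Y = t\,K(f)\,\iota_Y = t\,\iota_N\,G(f)[-1] = G(f)[-1].
\]
Since $G$ is an equivalence, $\partial$ is bijective.

It remains to prove generation. For $x' \in \CB_0$, Lemma~\ref{lem:homs} and \eqref{eq:two} give
\[
\Hb(\gr^0KY,x') = \Hb(KY,\pp_0x') = \Hb(GY[-1],\pp_0x') = \Hb(Gx,x').
\]
We have $\SSS_\D Gx \in \CB_0$, so Serre duality in $\D$ and in $\CB_0$ yields $\gr^0KY \cong \SSS_{\CB_0}^{-1}\SSS_\D Gx$. Every object of $\CB_0$ has this form. Hence every object of $\CE_0$ is the component of an object of $\CN$ in the decomposition $\langle \CE_0,\CE_{[1,m]}\rangle$, and $\CN$ and $\CE_{[1,m]}$ generate.
\end{proof}

\subsection{Proof of the Theorem}

Put $\CC = \CE_{[0,m-1]}$, $\CB_\CC = \CE_0$ and $\Psi = q_+\pi|_\CC$. Then $\Psi(\CB_\CC) = \CB$. By Lemma~\ref{lem:E}, $\CC$ is smooth and proper, and geometric if $\D$ is.

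\smallskip
\emph{The Lefschetz decomposition.} By Lemma~\ref{lem:helix}, the right mutation $\RR_\CN$ is an equivalence $\CE_{[1,m]} \to \CC$ which is the identity on $\CE_{[1,m-1]}$. So $L_\CC = \RR_\CN L$ is an autoequivalence of $\CC$, and $L_\CC^j\CE_0 = \CE_j$ for $0 \le j < m$. Thus $(\CC,L_\CC,\CB_\CC)$ is a full Lefschetz triple of index $m$. The functor $q_+$ kills all $\CS_j$, so $q_+\pi$ kills $\CN$. Therefore $\Psi L_\CC \cong L\Psi$.

\smallskip
\emph{The twist on $\D$.} For $F \in \D$ the object $\tilde Kw_mF$ lies in $\CC$, because $\gr^mKw_mF = 0$. For $(N,\delta) \in \CC$ we have $q_+N = N^m$, so
\[
\Hb(q_+N,F) = \Hb(N,w_mF) = \Hb_\CZ((N,\delta),\tilde Kw_mF).
\]
Hence $\Phi F = \tilde Kw_mF$. By Lemma~\ref{lem:homs}(i), the counit $\Psi\Phi \to \id$ equals $q_+\epsilon$ for a morphism of functors $\epsilon\colon \pi\Phi \to w_m$, and the value of $\epsilon$ on $F$ is $\kappa_{w_mF}$. The sections $\delta$ form a morphism of functors $\pi \to K\pi$. The composition
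\[
\pi\Phi \xrightarrow{\ \delta\ } K\pi\Phi \xrightarrow{\ K\epsilon\ } Kw_m
\]
lifts $\epsilon$, and it is the identity on each object by Lemma~\ref{lem:cofree}. So it is an isomorphism of functors, and $\Cone(\epsilon) \cong Gw_m$. Applying $q_+$ gives $T \cong G$.

\smallskip
\emph{The twist on $\CC$.} On $\CE_{m-1}$ we have $\pi \cong w_m\Psi$, and this isomorphism is the composition of the unit $\pi \to \pi\Phi\Psi$ with $\epsilon\Psi$. Hence $\pi H \cong \Fib(\epsilon\Psi) \cong G\pi[-1]$ on $\CE_{m-1}$. By Lemma~\ref{lem:E}, $H$ restricts to an equivalence $\CE_{m-1} \to \CE_{m-1-d}$. The isomorphism $\Psi L_\CC \cong L\Psi$ implies that $H$ commutes with $L_\CC$. So $H$ restricts to an equivalence $\CB_{\CC,i} \to \CB_{\CC,i-d}$ for every $i \in \ZZ$.

Let $x \in \CB_{\CC,i}$. The map $\Hb(x,y) \to \Hb(Hx,Hy)$ is bijective for $y \in \CB_{\CC,i}$, and both sides vanish for $y \in \CB_{\CC,j}$ with $i-m < j < i$. These $m$ blocks generate $\CC$, so the map is bijective for all $y$. As $i$ is arbitrary, $H$ is fully faithful. Its image contains all the blocks, so it is an autoequivalence. Thus $\Psi$ is spherical and satisfies \eqref{eq:compat}. This proves Theorem~\ref{thm:inverse}. \qed

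\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:inverse}(i) to the triple $(\BD(X),\SSS_X^{-1},{}^\perp\CA)$ of index $1$, with $d = q$ and $G = \SSS_X^q[-p]$. Here $\SO \cong \SSS_\CA^{-1}$ and $\rho = [-p]$, so the condition $\SO^d \cong \rho|_\CA$ is (a). After replacing $L_\CC$ by $L_\CC[\dim X]$, a presentation is the same as the data in (b).
\end{proof}

\section{Explicit examples}\label{sec:examples}

\subsection{Coverings of any degree}

Assume that $\BD(M)$ has a rectangular Lefschetz decomposition of length $m$ with respect to $\CL$, with block $\CB$, and that $\omega_M = \CL^{-m}$. In Example~\ref{ex:cover} we then have $\rho = [2]$ and $\sigma = [\dim M]$. Theorem~\ref{thm:direct} gives the following.

\begin{corollary}
Let $f\colon X \to M$ be as in Example~\ref{ex:cover}, with $r = m-nd \ge 1$. Put $\ell = (n+1)d$ and $c = \gcd(\ell,r)$. Then
\[
\BD(X) = \langle \CA_X, f^*\CB, \dots, f^*(\CB \otimes \CL^{r-1})\rangle
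\qquad\text{and}\qquad
\SSS_{\CA_X}^{\ell/c} \cong [(\ell\dim M - 2r)/c].
\]
If $\ell$ divides $m+d$, then $\CA_X$ is Calabi--Yau of dimension $\dim M + 2 - 2(m+d)/\ell$.
\end{corollary}

This applies to all the varieties listed in \cite[\S4.1]{Kuz}. For instance, in characteristic zero the triple covers of $\Gr(2,5)$ and of the spinor variety $\OGr_+(5,10)$ branched in a smooth cubic section have Calabi--Yau components of dimensions $4$ and $6$. Some cases can also be reached by realizing $X$ as a divisor: covers of projective spaces are weighted hypersurfaces, and for $d = 1$ one can use the categorical cones of \cite{KPcones}.

\subsection{Calabi--Yau components}

Let $\CA \subset \BD(X)$ be Calabi--Yau of dimension $n$. It may be a K3 category, or the category generated by an exceptional object ($n=0$), or the derived category of a Calabi--Yau center of a blowup. For each $q \ge 2$, Theorem~\ref{thm:main} gives a noncommutative variety with a rectangular Lefschetz decomposition into $q+1$ copies of ${}^\perp\CA$, and a spherical functor from it to $\BD(X)$ with twist $\SSS_X^q[-qn]$. This supplies examples for the noncommutative form of Kuznetsov's theorem on every variety with such a component.

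\subsection{Odd-dimensional quadrics}

Finally, we show that the inequality $d > r$ cannot be relaxed to $d \ge r$. Let $\kk$ be algebraically closed of characteristic zero, and let $X$ be a smooth quadric of odd dimension $r$. Then $\BD(X) = \langle E,\CO,\dots,\CO(r-1)\rangle$, where the spinor bundle $E$ is exceptional \cite{Kap}. The triple $(\BD(X),\CO(1),\langle\CO\rangle)$ has index $r$, and $\HH^0(\CA) = \kk$. For $d = r$ and $G = \SSS_X$ we have $\rho = \sigma = [r]$. Since $\SSS_\CA = \id$, formula \eqref{eq:rot} gives $\SO^d \cong \rho|_\CA$.

\begin{proposition}\label{prop:sharp}
This triple has no presentation of degree $r$ with twist $\SSS_X$. In particular, Theorem~\ref{thm:main} fails for $q = 1$, $p = 0$, $X = \PP^1$ and $\CA = \langle \CO_{\PP^1}(-1)\rangle$.
\end{proposition}
\begin{proof}
A presentation would give a triangle $\Psi\Phi \to \id \xrightarrow{u} \SSS_X$. The counit splits on the image of $\Psi$, so $u_{\CO(i)} = 0$ for all $i$. The Serre trace $\tr(u_F)$ is the value of $u \in \Hom(\id,\SSS_X) = \HH_0(X)^\vee$ on the Chern character of $F$, so it depends linearly on $[F] \in K_0(X)$. The classes of $\CO,\dots,\CO(r)$ have independent Hilbert polynomials and $K_0(X)$ has rank $r+1$, so they span $K_0(X) \otimes \mathbb{Q}$. Hence $\tr(u_E) = 0$. Since $E$ is exceptional, this means $u_E = 0$.

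Thus $E$ is a direct summand of $\Psi\Phi E$. By \eqref{eq:window}, this object lies in $\langle \CO(-r),\dots,\CO(-1)\rangle = E^\perp$, which is a contradiction. The last claim is the case $r = 1$.
\end{proof}

\end{document}
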